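\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage, mathtools}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}

\title{An elementary proof of the gap at $1$\\ for the percolation threshold of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Panagiotis \& Severo that the site percolation threshold of Cayley graphs of superlinear growth is bounded away from $1$, with the explicit bound $p_c\leq 1-e^{-1200}$. The main step is a one-vertex inequality: in a weighted graph, a vertex can be merged with a suitable neighbour without increasing a given connection probability, provided its total edge weight is first lowered by $2$. The proof uses no cutsets, no Gaussian free field and no form of Gromov's theorem.
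\end{abstract}

\section{Introduction}

\textbf{Motivation and main result.} Let $G=(V,E)$ be an infinite, connected, locally finite graph, and declare its vertices open independently with probability $p$. The \emph{critical point} $p_c(G)$ of this site percolation model is the infimum of the values of $p$ for which the open vertices almost surely induce a subgraph with an infinite component.

A Cayley graph of linear growth has $p_c=1$. Benjamini \& Schramm \cite{BS96} conjectured that all other infinite Cayley graphs have $p_c<1$, and this was proved by Duminil-Copin, Goswami, Raoufi, Severo \& Yadin \cite{DGRSY20}. Hutchcroft \& Tointon \cite{HT25} bounded $1-p_c$ from below in terms of the degree alone, and Panagiotis \& Severo \cite{PS23} then removed the dependence on the degree. The proof in \cite{PS23} treats groups of large dimension by interpolating between the Gaussian free field and Bernoulli percolation, and the remaining ones by a theorem of \cite{HT25} on nilpotent groups. Both cases rely on the finitary Gromov theorem of Breuillard, Green \& Tao \cite{BGT12}. Lyons, Mann, Tessera \& Tointon \cite{LMTT} made the argument effective and obtained a gap of $\exp\{-\exp\{17\exp\{100\cdot 8^{100}\}\}\}$.

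The gap has since been extended to transitive graphs, for bond percolation by Easo, Severo \& Tassion \cite{EST25}, and for site percolation independently by Bassil \cite{Bas26} and by Hartarsky, Severo \& Teixeira \cite{HST26}. Bassil uses the theorem of \cite{PS23} as an input. The route through \cite{HST26} is the simplest we know of, and it has two parts. The first shows that weighted isoperimetry implies percolation, by a Peierls argument over a special class of cutsets. The second is the bound $|B_n|\geq cDn^2$ on the volume of balls in degree $D$, which comes from the structure theory of Tessera \& Tointon (see \cite[Section 4]{HST26}).

In this note we prove the theorem of \cite{PS23} from first principles.

\begin{theorem}\label{thm:main}
Every Cayley graph $G$ of superlinear growth satisfies $p_c(G)\leq 1-e^{-1200}$ for site percolation.
\end{theorem}

\begin{remark}
The bond threshold never exceeds the site threshold, so it obeys the same bound. We have not optimised the constant. Unlike \cite{Bas26,HST26}, we do not treat general transitive graphs.
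\end{remark}

\medskip

\textbf{About the proof.} By a classical comparison, it is enough to show that bond percolation with parameter $1-e^{-1200/D}$ has an infinite cluster, where $D$ is the degree. We think of each edge as having weight $1200/D$.

The new ingredient is Lemma~\ref{lemma:merge}. It says that if a vertex has total edge weight $R$, then we can multiply the weights of its edges by $1-2/R$ and merge it with some neighbour, without increasing the probability that two given other vertices are connected. We apply this repeatedly, always to the vertex that represents the fewest original vertices, until only the origin and the outside of a large finite set remain. An edge is then discounted at most twice per dyadic scale, and an isoperimetric inequality shows that it keeps at least half of its weight. In the final graph, which has two vertices, the connection probability can be read off directly.

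The resulting criterion, Theorem~\ref{thm:criterion}, is a version of \cite[Theorem 1.1]{HST26}; what is new is its proof. The rule of merging the smallest class first, and the doubling argument that goes with it, are also not ours. They come from the recent AI-generated proof that isoperimetric dimension greater than $1$ implies $p_c<1$, which modifies Karger's contraction algorithm \cite{Kar93} and which we know from its description in \cite[Section 1.3]{HST26}. In that proof and in \cite{HST26}, merging produces a random cutset, whose law is bounded from below and then used in a union bound. For small weights, \cite{HST26} further needs the notion of cohesive cutsets and a coupling of the algorithm with percolation through exponential clocks. Lemma~\ref{lemma:merge} replaces all of these steps, because it makes the connection probability itself monotone along the algorithm. Paying for a simplification of the model by a small change of parameter is in the spirit of the interpolation in \cite{DGRSY20,PS23}.

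On the geometric side, we replace structure theory by two counting arguments. As in \cite{PS23}, we pass to a minimal generating set. The idea behind \cite[Lemma 3.5]{PS23}, applied only to words of length two, shows that sets of size at most $D^2/16$ have boundary proportional to $D$ times their size (Lemma~\ref{lemma:small}). For larger sets, a two-dimensional isoperimetric inequality with no gain in $D$ is already enough, and this follows from the classical quadratic lower bound on growth. No distinction between low and high dimension is needed.

\section{Preliminaries}\label{sec:preliminaries}

This section fixes notation and recalls three classical facts. We include their short proofs, so that the argument depends on no outside result.

Let $\Gamma$ be a group with identity $o$, and let $S\subset\Gamma\setminus\{o\}$ be a finite symmetric generating set. The graph $\Cay(\Gamma,S)$ has vertex set $\Gamma$, edges $\{x,xs\}$ for $x\in\Gamma$ and $s\in S$, and degree $D\coloneqq|S|$. We write $B_n$ for its ball of radius $n$ around $o$. It has \emph{superlinear growth} if $\sup_{n\geq1}|B_n|/n=\infty$. This property does not depend on $S$, since any two word metrics on $\Gamma$ are within a constant factor of each other. We say that $S$ is \emph{minimal} if no proper symmetric subset of $S$ generates $\Gamma$.

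For a set $K$ of vertices of a graph, $\partial K$ denotes the set of edges with exactly one endpoint in $K$. Given weights $w_e\geq0$ on the edges, we set $w(F)\coloneqq\sum_{e\in F}w_e$, and we let $\Pr_w$ be the bond percolation in which each edge $e$ is open independently with probability $1-e^{-w_e}$. Thus all edges of $F$ are closed with probability $e^{-w(F)}$. Weighted graphs may have parallel edges.

\subsection{A quadratic lower bound on growth}

The following theorem is due to Justin \cite{Jus71} and Wilkie \& van den Dries \cite{WD84}. The proof uses the word-counting argument of Morse \& Hedlund \cite{MH38}.

\begin{theorem}\label{thm:growth}
If $\Cay(\Gamma,S)$ has superlinear growth, then $|B_n|\geq (n+1)(n+2)/2$ for all $n\geq0$.
\end{theorem}

\begin{proof}
Order $S$, and call a word \emph{normal} if it is the lexicographically first among the shortest words representing the same group element. Normal words of length $n$ are in bijection with the sphere of radius $n$, and every block of consecutive letters in a normal word is normal. It suffices to show that there are at least $n+1$ normal words of each length $n\geq1$.

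Suppose that for some $n\geq 1$ there are at most $n$. Let $s_1\cdots s_m$ be a normal word with $m\geq n$, and put
$$W_k\coloneqq\{s_{i+1}\cdots s_{i+k}:\ 0\leq i\leq m-n\},\qquad 0\leq k\leq n.$$
Deleting the last letter maps $W_{k+1}$ onto $W_k$. Since $|W_0|=1$ and $|W_n|\leq n$, this map is a bijection for some $k<n$. So there is a function $f\colon S^k\to S$ such that $s_{i+k+1}=f(s_{i+1},\dots,s_{i+k})$ for $0\leq i\leq m-n$. The word is therefore determined by $k$, $f$, its first $k$ letters and its last $n$ letters. The number of choices for these data does not depend on $m$. Hence spheres have bounded size, which contradicts superlinear growth.
\end{proof}

\subsection{An inequality for $p_c$}

We pass from bonds to sites by a standard comparison; see Grimmett \& Stacey \cite{GS98}.

\begin{theorem}\label{thm:site}
Let $G$ be a Cayley graph of degree $D$, let $\lambda>0$, and give every edge the weight $w_e=\lambda/D$. If $\Pr_w[o\leftrightarrow\infty]>0$, then $p_c(G)\leq1-e^{-\lambda}$.
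\end{theorem}

\begin{proof}
Replace each edge by two opposite arrows, and open all arrows independently with probability $1-e^{-\lambda/D}$. Call a vertex open if some open arrow points to it. This is site percolation with parameter $1-e^{-\lambda}$. Explore the set $\mathcal C$ of vertices reachable from $o$ along open arrows, testing at each step an untested arrow from a reached vertex to an unreached one. At most one arrow of each edge is ever tested, so $\mathcal C$ has the law of the cluster of $o$ under $\Pr_w$. The set $\mathcal C$ is connected and all its vertices other than $o$ are open. So there is an infinite open site cluster with positive probability, and hence almost surely by the zero--one law.
\end{proof}

\subsection{Isoperimetry}

For a finite set $K\subset\Gamma$ and $g\in\Gamma$, let $N(g)\coloneqq|\{x\in K:\ xg\notin K\}|$. Then
\begin{equation}\label{eq:N}
N(gh)\leq N(g)+N(h)\qquad\text{and}\qquad \sum_{s\in S}N(s)=|\partial K|.
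\end{equation}
For the inequality, note that if $x\in K$ and $xgh\notin K$, then either $x$ is counted by $N(g)$ or $xg$ is counted by $N(h)$. The next result is a case of the inequality of Coulhon \& Saloff-Coste \cite{CSC93}.

\begin{theorem}\label{thm:isop}
If $\Cay(\Gamma,S)$ has superlinear growth, then $|\partial K|\geq\frac14\sqrt{|K|}$ for every finite non-empty $K\subset\Gamma$.
\end{theorem}

\begin{proof}
Let $r\coloneqq\lfloor2\sqrt{|K|}\rfloor$. By Theorem~\ref{thm:growth}, $|B_r|\geq(r+1)^2/2>2|K|$. So for each $x\in K$, at least half of the elements $g\in B_r$ satisfy $xg\notin K$, and therefore $N(g)\geq|K|/2$ for some $g\in B_r$. By \eqref{eq:N}, $N(g)\leq r|\partial K|$. Thus $|\partial K|\geq|K|/(2r)\geq\frac14\sqrt{|K|}$.
\end{proof}

\section{Proof of main result}\label{sec:proof}

Call a finite sequence $K_1,\dots,K_m$ of finite non-empty sets of vertices \emph{doubling} if $|K_{i+1}|\geq2|K_i|$ for all $i<m$. Theorem~\ref{thm:main} follows from a criterion for percolation and an estimate on the boundary of small sets.

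\begin{theorem}\label{thm:criterion}
Let $G=(V,E)$ be an infinite, connected, locally finite graph with positive edge weights $w$. Suppose that every doubling sequence satisfies
\begin{equation}\label{eq:hyp}
\sum_{i}\frac{1}{w(\partial K_i)}\leq\frac1{16}.
\end{equation}
Then $\Pr_w[o\leftrightarrow\infty]\geq1-e^{-8}$ for every $o\in V$.
\end{theorem}

\begin{lemma}\label{lemma:small}
If $S$ is minimal, then every $K\subset\Gamma$ with $0<|K|\leq D^2/16$ satisfies $|\partial K|\geq D|K|/8$ in $\Cay(\Gamma,S)$.
\end{lemma}

We first deduce the main theorem, and then prove these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\Cay(\Gamma,S)$. Replacing $S$ by a minimal symmetric generating subset preserves superlinear growth and cannot decrease $p_c$, so we may assume that $S$ is minimal. Let $(K_i)$ be a doubling sequence. By Lemma~\ref{lemma:small} and Theorem~\ref{thm:isop},
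$$\sum_i\frac{D}{|\partial K_i|}\leq\sum_{i:\,|K_i|\leq D^2/16}\frac{8}{|K_i|}+\sum_{i:\,|K_i|>D^2/16}\frac{4D}{\sqrt{|K_i|}}\leq 8\sum_{j\geq0}2^{-j}+16\sum_{j\geq0}2^{-j/2}<75.$$
Hence \eqref{eq:hyp} holds for the weights $w_e=1200/D$. Theorem~\ref{thm:criterion} gives $\Pr_w[o\leftrightarrow\infty]>0$, and Theorem~\ref{thm:site} gives $p_c(G)\leq1-e^{-1200}$.
\end{proof}

The proof of Theorem~\ref{thm:criterion} consists of iterating the next lemma. To \emph{merge} two vertices means to identify them, deleting the edges between them and keeping all other edges.

\begin{lemma}\label{lemma:merge}
Let $H$ be a finite weighted graph without loops, and let $o,z,v$ be distinct vertices. Suppose that the edges at $v$ have total weight $R\geq2$. For a neighbour $u$ of $v$, let $H_u$ be obtained from $H$ by multiplying the weights of the edges at $v$ by $\sigma\coloneqq1-2/R$ and then merging $v$ with $u$. Then, for some $u$, the probability of $\{o\leftrightarrow z\}$ in $H_u$ is at most its probability in $H$.
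\end{lemma}

\begin{proof}
Choose an edge at $v$ with probability proportional to its weight, and let $u$ be its other endpoint. We show that the inequality holds on average over $u$.

The edges not incident to $v$ have the same weights in $H$ and in every $H_u$, so we may condition on their states. Let $P$ be the conditional probability of $\{o\leftrightarrow z\}$ in $H$, and let $P'$ be the average over $u$ of the conditional probability in $H_u$. It suffices to prove that $P\geq P'$. Let $A$ and $B$ be the clusters of $o$ and $z$ in $H-v$. If $A=B$, then $P=P'=1$, so assume that $A$ and $B$ are disjoint.

Let $a$ and $b$ be the total weights in $H$ of the edges from $v$ to $A$ and from $v$ to $B$. By symmetry, assume that $a\geq b$. Set $\alpha\coloneqq a/R$ and $\beta\coloneqq b/R$, so that $\alpha+\beta\leq1$. With the reduced weights, the probabilities that $v$ has open edges to both $A$ and $B$, to $A$ but not $B$, and to $B$ but not $A$ are respectively
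$$Q\coloneqq(1-e^{-\sigma a})(1-e^{-\sigma b}),\qquad X\coloneqq(1-e^{-\sigma a})e^{-\sigma b},\qquad Y\coloneqq e^{-\sigma a}(1-e^{-\sigma b}).$$
In $H_u$, the conditional probability of $\{o\leftrightarrow z\}$ is $Q+Y$ if $u\in A$, is $Q+X$ if $u\in B$, and is $Q$ otherwise. Hence
\begin{equation}\label{eq:merged}
P'=Q+\alpha Y+\beta X.
\end{equation}
In $H$ we have $P=(1-e^{-a})(1-e^{-b})$. Since $a=\sigma a+2\alpha$, we can write $1-e^{-a}=(1-e^{-\sigma a})+e^{-\sigma a}(1-e^{-2\alpha})$, and similarly for $b$. Expanding the product and dropping one non-negative term gives
\begin{equation}\label{eq:original}
P\geq Q+(1-e^{-2\alpha})Y+(1-e^{-2\beta})X.
\end{equation}
Subtract \eqref{eq:merged} from \eqref{eq:original}, and use first $1-e^{-2x}\geq2x-2x^2$ for $x\geq0$ and then $1-2\alpha\geq-(1-2\beta)$. This yields
$$P-P'\geq(1-2\alpha)\alpha Y+(1-2\beta)\beta X\geq(1-2\beta)(\beta X-\alpha Y).$$
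Both factors on the right are non-negative. Indeed, $\beta\leq1/2$, and
$$\beta X-\alpha Y=\frac{e^{-\sigma(a+b)}}{R}\Big(b\,(e^{\sigma a}-1)-a\,(e^{\sigma b}-1)\Big)\geq0,$$
because $ba^k\geq ab^k$ for every $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Fix a finite set $\Lambda\ni o$. We construct a sequence of finite weighted graphs. The vertices of each are the classes of a partition of $V$, and its edges are the edges of $G$ that join different classes. The class containing $o$ and the class containing $V\setminus\Lambda$ are called \emph{terminals}. We start with the weights $w$ and the partition consisting of $V\setminus\Lambda$ and the singletons of $\Lambda$. The terminals are then connected with probability $\Pr_w[o\leftrightarrow V\setminus\Lambda]$.

As long as there is a non-terminal class, we select one of smallest cardinality and apply Lemma~\ref{lemma:merge}, with this class as $v$ and the terminals as $o$ and $z$. The terminals stay distinct, and the probability that they are connected does not increase. A selected class is merged either with a terminal, after which its elements are never in a selected class again, or with a class at least as large as itself. Therefore, for each $x\in V$, the successive selected classes that contain $x$ form a doubling sequence.

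We claim that the lemma is applicable at every step, and that every surviving edge $e$ always has weight at least $w_e/2$. Suppose that this holds up to some step, and let $K$ be the class selected at that step. By \eqref{eq:hyp} for a sequence with one term, the current total weight of the edges at $K$ satisfies
$$R\geq w(\partial K)/2\geq8.$$
So the lemma applies, and it multiplies the weights of these edges by $1-2/R\geq1-4/w(\partial K)$. The corresponding bound holds for each earlier step too. Now consider an edge $e=\{x,y\}$ that survives this step. Its weight has changed only at steps where the selected class contained $x$ or $y$. Let $(K_i)$ and $(L_j)$ be the classes selected so far that contain $x$ and $y$ respectively. Both sequences are doubling, so by \eqref{eq:hyp} the weight of $e$ is now at least
$$w_e\bigg(1-\sum_i\frac{4}{w(\partial K_i)}-\sum_j\frac{4}{w(\partial L_j)}\bigg)\geq\frac{w_e}{2}.$$
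This proves the claim.

After $|\Lambda|-1$ steps only the terminals remain. They are $K$ and $V\setminus K$ for some $K$ with $o\in K\subset\Lambda$, and the edges between them have total weight at least $w(\partial K)/2\geq8$. Hence $\Pr_w[o\leftrightarrow V\setminus\Lambda]\geq1-e^{-8}$. Letting $\Lambda$ increase to $V$ completes the proof.
\end{proof}

Only the estimate for small sets is left.

\begin{proof}[Proof of Lemma~\ref{lemma:small}]
Call a pair $(s,t)\in S^2$ \emph{mixed} if $t\notin\{s,s^{-1}\}$. At most $2D$ pairs are not mixed. Suppose that $st=s't'$ for two mixed pairs. Then $s'\in\{s,s^{-1},t,t^{-1}\}$, since otherwise $s'=st\,t'^{-1}$ would be a product of elements of $S\setminus\{s',s'^{-1}\}$, contradicting minimality. As $s'$ determines $t'$, each element of $\Gamma$ is the product of at most four mixed pairs.

The assumption $1\leq|K|\leq D^2/16$ forces $D\geq4$. So for each $x\in K$, the number of pairs $(s,t)\in S^2$ with $xst\in K$ is at most $2D+4|K|\leq 3D^2/4$. Summing over $x\in K$ and using \eqref{eq:N}, we get
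$$\frac{D^2|K|}{4}\leq\sum_{s,t\in S}N(st)\leq\sum_{s,t\in S}\big(N(s)+N(t)\big)=2D|\partial K|,$$
which is the desired inequality.
\end{proof}

\end{document}
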